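# Splitting Thresholds of Bright Solitons at Potential Walls in the Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splitting of bright solitons by a potential wall of height $U_0$ and width $d$ is studied for all times. Sakaguchi and Tamura proposed the threshold $U_{0c}=A^2/\{8\tanh(Ad/2)\}$ for a soliton of amplitude $A$ from an energy argument. We obtain sharp thresholds from a new monotonicity law for a weighted momentum. For narrow walls, $Ad<\ell_*\approx1.49$, we find the exact height above which every symmetric state of mass at most $2A$ splits completely. It is $A^2/(8\sinh^2\theta)$, where $\theta\tanh\theta=Ad/4$. For wide walls, the threshold of a soliton at rest tends to $A^2/2$, four times the energy estimate. The same limit is the threshold above which all states of that mass leave the wall, without any symmetry. For a delta-function wall of strength $q$, the soliton splits completely if and only if $q\ge A\sqrt{(5\sqrt5-11)/2}\approx0.3003A$.

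## 1. Introduction

Bright solitons of the nonlinear Schrödinger equation appear in optical fibers and in attractive Bose–Einstein condensates. In a condensate, a laser beam acts as a potential wall and can split a soliton in two [1]. Sakaguchi and Tamura [2] considered a soliton of amplitude $A$ at rest on a rectangular wall. They noted that it has enough energy to form two half-size solitons only if the height exceeds

$$U_{0c}=\frac{A^2}{8\tanh(Ad/2)}.\tag{1}$$

They proposed (1) as the splitting threshold, and compared it with the change from particlelike to wavy scattering in simulated collisions. That change was later studied numerically and with further energy arguments [3,4].

Rigorous results are known in several special situations. Holmer, Marzuola and Zworski [5] described the splitting of a fast soliton by a delta function, on a time interval logarithmic in the velocity. For even data the delta-function problem is integrable [6], and long-time asymptotics are available [7–9]. Martínez [10] proved local decay of small odd solutions by a virial estimate. However, conservation of energy can only forbid splitting. To our knowledge, no sharp condition was known that forces splitting at a wall of finite width, where inverse scattering does not apply.

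In this paper we prove such conditions. The main tool is a momentum weighted by a function $\tau$ with $(\log\tau)_{xx}=|\phi|^2$, that is, by Hirota's tau function. Multipliers that depend on the solution are known from interaction Morawetz estimates [11], and one built from the cumulative mass was recently used for blow-up in three dimensions [12]. Our weight is different: it absorbs the attractive interaction into a perfect square which vanishes on a soliton. We apply it to narrow walls in §4 and to wide walls in §5. In §6 we find the exact threshold at a delta-function wall.

## 2. Bright solitons at a potential wall

The equation is

$$i\phi_t=-\tfrac12\phi_{xx}-|\phi|^2\phi+U(x)\phi,\tag{2}$$

where $U=U_0>0$ for $|x|<b=d/2$ and $U=0$ elsewhere. We write $\rho=|\phi|^2$ and $\ell=Ad$. A prime denotes $\partial_x$.

We use the following standard facts; see [13], and [14] for the delta function. Data in $H^1(\mathbb R)$ give unique global solutions, which are bounded in $H^1$ and depend continuously on the data. Data in the domain of $-\frac12\partial_x^2+U$ remain in that domain. The mass and the energy,

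$$N=\int\rho\,dx,\qquad E=\int\left(\tfrac12|\phi'|^2-\tfrac12\rho^2+U\rho\right)dx,$$

are conserved. A solution always means an $H^1$ solution. Differential identities in time are derived for data in the operator domain, and their integrated consequences pass to $H^1$ by approximation.

We say that a solution **leaves** the wall if

$$\int_{-\infty}^{\infty}\!\int_{-L}^{L}\rho\,dx\,dt<\infty\quad\text{for every }L.\tag{3}$$

Since $\phi$ is bounded in $H^1$ and $\phi_t$ in $H^{-1}$, this implies that $\phi\to0$ locally uniformly as $t\to\pm\infty$. An even solution which leaves is thus split completely into two mirror images. We say that a solution **stays** if $\inf_t\int_{-L}^L\rho\,dx>0$ for some $L$. The **soliton at rest** is the solution with $\phi(x,0)=A\operatorname{sech}Ax$. Its mass is $2A$.

We first record what the energy gives. If $B'=-\rho$, an integration by parts gives the Bogomolny-type identity

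$$\int_{x_1}^{x_2}|\phi'-B\phi|^2dx=\int_{x_1}^{x_2}(|\phi'|^2-\rho^2)dx-\left[B\rho+\tfrac13B^3\right]_{x_1}^{x_2}.\tag{4}$$

Let $\phi$ be even with $N=2A$, and put $M(x)=\int_x^\infty\rho$. For fixed $x\ge0$, take $B(y)=M(y)-A$ on $(0,x)$ and $B(y)=M(y)-M(x)/2$ on $(x,\infty)$. With $M=M(x)$ we obtain

$$E\ge-\frac{A^3}{3}+M\left(A-\frac M2\right)^2-\left(A-\frac M2\right)\rho(x)+2U_0\{A-M(b)\}.\tag{5}$$

At $x=0$ this gives $\frac A2\rho(0,t)\ge-A^3/12-E$. Hence

$$\text{an even solution with }N=2A\text{ and }E<-A^3/12\text{ stays.}\tag{6}$$

The soliton at rest has $E=-A^3/3+2U_0A\tanh Ab$. It therefore stays for $U_0<U_{0c}$, which is the rigorous content of (1).

## 3. Monotonicity of a weighted momentum

The current and the momentum flux are

$$j=\operatorname{Im}\bar\phi\phi',\qquad \Pi=|\phi'|^2-\tfrac12\rho^2-\tfrac14\rho''.$$

Equation (2) gives $\rho_t=-j'$. For a bounded Lipschitz function $a(x)$ it also gives

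$$\frac d{dt}\int aj\,dx=\int a'\Pi\,dx+U_0\,[a\rho]_{-b}^{b}.\tag{7}$$

Let $n(x,t)$ be a bounded function with $n'=\rho$ and $n_t=-j$, and put

$$\tau=\exp\int_0^xn\,dy.$$

**Lemma 1.** Let $k(x)\ge0$ be continuous and not identically zero, and let $k\tau$ decay exponentially at infinity, uniformly in $t$. For a constant $0\le\epsilon\le1$, put

$$Z=\int k\tau\,dx,\qquad a(x,t)=\frac1Z\int_{-\infty}^xk\tau\,dy-\epsilon.$$

Then $\int aj\,dx$ is bounded in time, and

$$\frac d{dt}\int aj\,dx\ge\frac1Z\int k\tau\Pi\,dx+U_0\,[a\rho]_{-b}^b.\tag{8}$$

*Proof.* Boundedness follows from $|a|\le1$. By (7), it remains to show that $\int a_tj\ge0$. The function $\xi=\tau_t/\tau=-\int_0^xj$ is bounded. Let $\langle\cdot\rangle$ denote the average with probability density $k\tau/Z$. Then $a_t'=(k\tau/Z)(\xi-\langle\xi\rangle)$, and $a_t$ vanishes at both ends. Therefore

$$\int a_tj=-\int a_t\xi'=\int a_t'\xi=\langle\xi^2\rangle-\langle\xi\rangle^2\ge0.\qquad\square$$

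The weighted flux has two useful forms. With $w=\sqrt\tau\,\phi$,

$$4\tau\Pi=4|w'|^2-(|w|^2)''-\tau\rho^2.\tag{9}$$

This follows by subtracting

$$(|w|^2)''=\tau(\rho''+2n\rho'+n^2\rho+\rho^2)\quad\text{from}\quad4|w'|^2=\tau(4|\phi'|^2+2n\rho'+n^2\rho).$$

If $n>0$ and $f=\sqrt{\tau/n}\,\phi$, then

$$4\tau\Pi=4n|f'|^2-\{n(|f|^2)'\}'.\tag{10}$$

Indeed, with $\sigma=n-\rho/n$,

$$4n|f'|^2=\tau(4|\phi'|^2+2\sigma\rho'+\sigma^2\rho),\qquad \{n(|f|^2)'\}'=\tau(\rho''+2\sigma\rho'+\sigma^2\rho+2\rho^2).$$

No negative quartic term remains in (10). For $\phi=A\operatorname{sech}Ax$ and $n=\int_{-\infty}^x\rho$, the function $f$ is constant.

The next lemma reduces (3) to a bound at the edges of the wall.

**Lemma 2.** If $\int\{\rho(b,t)+\rho(-b,t)\}dt<\infty$, the solution leaves the wall. Moreover, for $N>0$, the transmission and reflection coefficients

$$T=\lim_{t\to\infty}\frac1N\int_L^\infty\rho\,dx,\qquad R=\lim_{t\to\infty}\frac1N\int_{-\infty}^{-L}\rho\,dx$$

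exist, do not depend on $L$, and satisfy $R+T=1$.

*Proof.* Take $n=1+\int_{-\infty}^x\rho$, $k=\max(1-e^{x-b},0)$ and $\epsilon=1$. The last term of (8) is nonnegative. By (10),

$$4\int k\tau\Pi=\int_{-\infty}^b\left\{4nk|f'|^2+(n+\rho)e^{x-b}|f|^2\right\}dx-\tau(b)\rho(b).$$

The quantities $Z$ and $n$, and also $\tau$ on bounded intervals, lie between positive constants independent of time. The density $\rho$ is bounded. Integrating (8) in time therefore gives

$$\int dt\int_{-L}^0(|\phi|^2+|\phi'|^2)dx<\infty.$$

Reflection gives the same bound on $(0,L)$. For a smooth step function $\zeta$, the derivative $\frac d{dt}\int\zeta\rho=\int\zeta'j$ is then integrable in time. Together with local decay, this proves the assertions on $R$ and $T$. $\square$

## 4. Splitting by a narrow potential wall

Define $\theta>0$ by $\theta\tanh\theta=\ell/4$, and put

$$r=\frac\ell4,\qquad S=\sinh\theta,\qquad C=\cosh\theta,$$

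$$U_*=\frac{A^2}{8S^2},\qquad \Delta=1-S^2-r-r^2.\tag{11}$$

The quantity $\Delta$ decreases with $\ell$. It changes sign at a value $\ell_*\approx1.49$, where $0.650<\theta<0.652$.

**Theorem 1.**

(a) Let $\ell<\ell_*$ and $U_0>U_*$. Then every even solution with $N\le2A$ leaves the wall. So does every solution with $N\le A$, even or not.

(b) If $U_0<U_*$, some even solution with $N=2A$ stays.

(c) If $\ell>\ell_*$, then for some $U_0>U_*$ an even solution with $N\le2A$ stays.

Thus $U_*$ is the exact threshold for symmetric states when $\ell<\ell_*$, and the number $\ell_*$ cannot be increased. The ratio $U_*/U_{0c}$ tends to $2$ as $\ell\to0$ and is about $1.3$ at $\ell_*$.

The height $U_*$ has a linear meaning. Let $\mu=\theta/b$, and

$$\varphi=\cosh\mu x\quad(0\le x\le b),\qquad \varphi=Ce^{A(x-b)/2}\quad(x\ge b).$$

This function is $C^1$, because $\mu\tanh\theta=A/2$. Also,

$$\mu^2-A^2/4=\mu^2/C^2=2U_*.$$

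Hence $\varphi$ is an antibound state of the linear wall of height $U_*$. It grows like the tail of a distant soliton of mass $A$.

*Proof of (a).* We work on $x>0$. For an even solution put $u=\phi$. In the other case put $u=(\phi(x),\phi(-x))\in\mathbb C^2$. In this proof $\rho$, $j$ and $\Pi$ are formed from $u$. In both cases

$$j(0)=\rho'(0)=0,\qquad m=\int_0^\infty\rho\le A.$$

The hypotheses on $\ell$ and $U_0$ are strict, so we may increase $A$ slightly and assume $m<A$.

Take $n=\int_0^x\rho$ and $a=Z^{-1}\int_0^xk\tau$, with $Z=\int_0^\infty k\tau$, and extend $a$ as an odd function. The proof of Lemma 1 gives

$$\frac d{dt}\int_0^\infty aj\ge\frac1Z\int_0^\infty k\tau\Pi+U_0a(b)\rho(b).\tag{12}$$

In the vector case we have also used $|\phi(x)|^4+|\phi(-x)|^4\le|u|^4$. Identity (9) holds for vectors as well.

We choose the weight by

$$I=\int_0^x\varphi^2,\qquad \alpha=\frac I{\varphi^2},\qquad W=\frac{\varphi'}\varphi,\qquad k=\alpha'=1-2\alpha W.$$

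Inside the wall $k=(1-\mu x\tanh\mu x)\operatorname{sech}^2\mu x$, which is positive since $r<1$. Outside, $k=k(b)e^{-A(x-b)}$. As $1\le\tau\le e^{mx}$, the product $k\tau$ decays exponentially, and $a(b)$ has a positive lower bound. We shall prove

$$\mathcal S=4\int_0^\infty k\tau\Pi+4U_*\rho(b)\int_0^bk\tau\ge0.\tag{13}$$

The right side of (12) is then at least $(U_0-U_*)a(b)\rho(b)$, and Lemma 2 completes the proof.

*The quadratic terms.* Put $w=\sqrt\tau\,u$, $Q=|w|^2$ and $\chi=w/\varphi$. Away from $x=b$ we have $W''=-2WW'$. Hence the function

$$D=k'+4kW=2kW-2\alpha W'$$

satisfies $D'=-4kW^2$ there. It follows that

$$4k|w'|^2+k'Q'=4k\varphi^2|\chi'|^2+(DQ)'.$$

We have $D(0)=Q'(0)=0$ and $D(b+)-D(b-)=4U_*\alpha(b)$. We also have

$$\int_0^bk\tau=\alpha(b)\tau(b)-\int_0^b\alpha n\tau.$$

When (9) is inserted into (13), the terms containing $\alpha(b)$ cancel. With $p=k\varphi^4$ and $P=\tau\rho^2/\varphi^4=|\chi|^4/\tau$, we find

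$$\mathcal S=\int_0^\infty\left(4k\varphi^2|\chi'|^2-pP\right)dx-4U_*\rho(b)\int_0^b\alpha n\tau\,dx.\tag{14}$$

*The last term.* For $0\le y\le x\le b$ we have $1\le\tau(y)\le\tau(x)\le\tau(b)$. Thus

$$\rho(b)\rho(y)\tau(x)\le C^2\varphi(y)^2\sqrt{\tau(b)P(b)P(y)}\le\tfrac12C^2\varphi(y)^2\{P(y)+\tau(b)P(b)\}.$$

Put $h(y)=\mu^2\varphi(y)^2\int_y^b\alpha\,dx$. Since $n(x)=\int_0^x\rho$ and $2U_*C^2=\mu^2$, we obtain

$$4U_*\rho(b)\int_0^b\alpha n\tau\le\int_0^bhP+\tau(b)P(b)\int_0^bh.\tag{15}$$

Inside the wall,

$$p=\cosh^2\mu x-\mu x\sinh\mu x\cosh\mu x,$$

which is decreasing. Using $\int_0^bh=\mu^2\int_0^bI^2/\varphi^2$, elementary integration gives

$$p(b)=C^2(1-r),\qquad A\int_0^bp=\tfrac32(r+S^2)-rC^2,\qquad A\int_0^bh=\tfrac12r^2+\tfrac14(S^2-r).$$

For $H(x)=\int_0^x(p+h)$, these three values combine to

$$\frac{p(b)}A-H(b)=\int_0^bh+\frac\Delta A>\int_0^bh.\tag{16}$$

*The attractive term.* Let $Y_0=p/H$ for $x<b$ and $Y_0=A$ for $x>b$. Inside the wall $Y_0$ decreases from $+\infty$ to $Y_b=p(b)/H(b)$, and $Y_b>A$ by (16). Therefore $Y=Y_0-n$ is positive everywhere.

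Expanding $k\varphi^2|2\chi'+\rho\chi/Y|^2\ge0$ gives

$$4k\varphi^2|\chi'|^2\ge-\frac pY(P'+nP)-\frac{p\rho P}{Y^2}.$$

Since $Y'=Y_0'-\rho$, this is the same as

$$4k\varphi^2|\chi'|^2-pP\ge-\left(\frac{pP}Y\right)'+\frac PY\left(p'-Y_0p-\frac{pY_0'}Y\right).\tag{17}$$

Outside the wall $p'=Ap$, so the last bracket vanishes. Inside, $Y_0'\le0$ and $Y\le Y_0$, so the bracket is at least

$$p'-Y_0p-\frac{pY_0'}{Y_0}=Y_0(H'-p)=Y_0h\ge Yh.$$

We integrate (17) on each side of $b$, using $1/Y=0$ at the origin. With (14) and (15) this gives

$$\mathcal S\ge P(b)\left\{p(b)\left(\frac1{A-n(b)}-\frac1{Y_b-n(b)}\right)-\tau(b)\int_0^bh\right\}.$$

By (16), the first term in braces is at least

$$\frac{A}{A-n(b)}\,p(b)\left(\frac1A-\frac1{Y_b}\right)\ge e^{n(b)/A}\int_0^bh.$$

Finally, $Ab=\ell/2<1$ implies $\tau(b)\le e^{bn(b)}\le e^{n(b)/A}$. This proves (13). $\square$

*Proof of (b).* We use pieces of solitons $\kappa\operatorname{sech}\kappa(x-x_1)$ on $x>b$. Suppose that such a piece has density $\rho_b$ and logarithmic derivative $\omega$ at $b$. Its mass $M$ then satisfies

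$$\kappa+\omega=M,\qquad \kappa^2-\omega^2=\rho_b.\tag{18}$$

Any positive values of $M$ and $\rho_b$ can be realized. Taking $B=\phi'/\phi$ in (4), we get

$$\int_b^\infty(|\phi'|^2-\rho^2)=-\omega\rho_b-\frac{\omega^3+\kappa^3}3=-\frac{M^3}{12}-\frac M2\rho_b+O(\rho_b^2).$$

Take even data equal to $\varepsilon\varphi$ on $[0,b]$, continued by the piece with $\rho_b=\varepsilon^2C^2$ and $M=A-\varepsilon^2I(b)$. Then $N=2A$. Since $\int_0^b(\varphi'^2+\mu^2\varphi^2)=AC^2/2$, the energy is

$$E=-\frac{A^3}{12}+2\varepsilon^2(U_0-U_*)I(b)+O(\varepsilon^4).$$

For small $\varepsilon$ the solution stays, by (6). $\square$

*Proof of (c).* If $\ell\ge4$, then $S>1$ and $U_*<U_{0c}$, so the soliton at rest is an example.

Let $\ell_*<\ell<4$. On $[0,b]$ take $u=\varepsilon g$, where

$$g''=\nu^2g-2\varepsilon^2g^3,\qquad g(0)=1,\quad g'(0)=0.$$

Continue $u$ as an even $C^1$ function by pieces of solitons. Then $e^{i\kappa^2t/2}u$ solves (2) if $\nu^2=\kappa^2+2U_0$. By (18) and the first integral for $g$, this condition is

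$$2U_0\,g(b)^2=\nu^2-\varepsilon^2.\tag{19}$$

At $\nu=\mu$, solving for $g$ to first order in $\varepsilon^2$ gives

$$g(b)=C-\frac{\varepsilon^2}{4\mu^2}(CS^2+3\theta S)+O(\varepsilon^4).$$

Equation (19) holds at $(\varepsilon,\nu,U_0)=(0,\mu,U_*)$. There the $\nu$-derivative of its right side minus its left side is $2\mu(1-r)\ne0$. The implicit function theorem gives a smooth solution $\nu(\varepsilon^2,U_0)$. At $U_0=U_*$,

$$\nu=\mu+\varepsilon^2\frac{2-S^2-3r}{4\mu(1-r)}+O(\varepsilon^4).$$

Using (18) and $I(b)=(r+S^2)/A$, we find

$$\frac N2=\varepsilon^2I(b)+2\kappa-\frac{\varepsilon^2C^2}A+O(\varepsilon^4)=A+\frac{\varepsilon^2\Delta}{A(1-r)}+O(\varepsilon^4).$$

Since $\Delta<0$, we have $N<2A$ for a fixed small $\varepsilon$. This remains true when $U_0$ is slightly increased. $\square$

## 5. Splitting and trapping by a wide potential wall

For a wide wall, (1) predicts the threshold $A^2/8$. The true limit is four times as large.

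**Theorem 2.**

(a) Let $\ell>1$. Every solution with $N\le2A$, even or not, leaves the wall if

$$U_0>\frac{A^2}2\,\frac\ell{\ell-1}\left(1+\frac{\log\ell}{2(\ell-1)}\right)^2.$$

(b) Let $\ell\ge34$ and $\sqrt{2U_0}\ge A(1+4e^{-\ell/2})$. Then every even solution with $N\le2A$ leaves the wall. In particular, the soliton at rest splits completely.

(c) Let $\ell\ge34$ and $\sqrt{2U_0}\le A(1-e^{-\ell/16})$. Then the soliton at rest stays. At every time, the fraction of its mass outside the wall is less than $e^{-\ell/16}$.

Part (a) covers a soliton of amplitude $A$ with any initial position and velocity. Its proof goes through Lemma 2, so the coefficients $R$ and $T$ exist for every such collision and satisfy $R+T=1$.

*Proof of (a) and (b).* Let $\gamma>A$. Put $c=2\gamma-N\ge2(\gamma-A)$ and $n=c+\int_{-\infty}^x\rho$, so that $c\le n\le2\gamma$. Set $k=0$ for $x>b$. For $x\le b$ define

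$$z=e^{2\gamma(x-b)},\qquad k=\frac{1-z}{(1+z)^3},\qquad \lambda=\frac{2\gamma z}{1+z},\qquad \beta=\frac{4\gamma z^2}{(1+z)^4}.$$

Differentiation shows that $k'=-4k\lambda-\beta$ and $\beta'=4k\lambda^2$. Hence

$$4k|f'|^2+k'(|f|^2)'=4k|f'-\lambda f|^2-(\beta|f|^2)'.$$

We multiply by $n$ and integrate. Using (10), $n'=\rho$ and $\beta(b)=\gamma/4$, we get

$$4\int k\tau\Pi=\int_{-\infty}^b\left(4kn|f'-\lambda f|^2+\beta\rho|f|^2\right)dx-\frac\gamma4\tau(b)\rho(b).$$

Since $n\le2\gamma$, we have $\tau\ge\tau(b)z$ for $x\le b$. Thus

$$Z\ge\tau(b)\int_{-\infty}^bkz\,dx=\frac{\tau(b)}{8\gamma}.\tag{20}$$

Suppose that $\Theta=Z^{-1}\int_{-\infty}^{-b}k\tau\le\epsilon$ at all times. Then $a(-b)\le0$, and (8) gives

$$\frac d{dt}\int aj\,dx\ge\left\{U_0(1-\epsilon)-\frac{\gamma^2}2\right\}\rho(b).\tag{21}$$

If the coefficient is positive, $\rho(b,t)$ is integrable in time. By reflection so is $\rho(-b,t)$, and Lemma 2 applies. It remains to bound $\Theta$.

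For any solution, $\tau e^{-cx}$ is nondecreasing. Therefore

$$\Theta\le\frac{\int_{-\infty}^{-b}ke^{c(x-b)}dx}{\int_{-\infty}^bke^{c(x-b)}dx}.$$

The numerator is at most $e^{-cd}/c$. For the denominator, $-k'$ is a probability density, so Jensen's inequality gives

$$c\int_{-\infty}^bke^{c(x-b)}dx=\int_{-\infty}^b(-k')e^{c(x-b)}dx\ge\exp\left\{-c\int_{-\infty}^b(1-k)dx\right\}.$$

The last integral equals $(\log2+5/4)/(2\gamma)$, which is less than $1/A$. Hence $\Theta\le e^{-c(\ell-1)/A}$. The choice

$$\gamma=A\left(1+\frac{\log\ell}{2(\ell-1)}\right),\qquad \epsilon=\frac1\ell$$

proves (a).

For an even solution, $n(x)+n(-x)=2c+N\ge2\gamma$. Hence $\tau(-b)\le\tau(b)e^{-\gamma d}$. Together with $\int_{-\infty}^{-b}\tau\le\tau(-b)/c$ and (20), this gives $\Theta\le(8\gamma/c)e^{-\ell}$. We may therefore take

$$\delta=e^{-\ell/2},\qquad \gamma=A(1+\delta),\qquad \epsilon=4\delta(1+\delta).$$

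For $\delta\le e^{-17}$ we have $(1+4\delta)^2(1-\epsilon)>(1+\delta)^2$. This proves (b). $\square$

*Proof of (c).* By scaling we assume $A=1$. Put $\eta=e^{-\ell/16}<1/8$. Initially $M(b)=1-\tanh b<\eta$. Suppose that $M(b)=\eta$ at some time.

The energy satisfies $E\le-1/3+2U_0$, and $2U_0\le(1-\eta)^2$. With $F(M)=M(1-M/2)^2$, inequality (5) gives

$$(1-M/2)\rho\ge F(M)-(1-\eta)^2\eta\qquad(0\le x\le b).$$

Here $\eta\le M\le1$. In this range,

$$F(M)-F(\eta)\ge(M-\eta)\{(1-M/2)^2-\eta\}\ge\tfrac12(M-\eta)(1-M/2)^2.$$

Also $F(\eta)-(1-\eta)^2\eta\ge\eta^2/2$. It follows that

$$-M'=\rho\ge\tfrac14(M-\eta+2\eta^2).$$

Integrating from $M(0)=1$ to $M(b)=\eta$, we find

$$b\le4\log\frac{1-\eta+2\eta^2}{2\eta^2}<8\log\frac1\eta=b.$$

This is a contradiction. By continuity, $M(b)<\eta$ at all times. $\square$

## 6. Splitting by a delta-function wall

In the limit $d\to0$ with $U_0d=q$, the potential is $q\delta(x)$, and (1) becomes $q=A/4$. An even solution satisfies the free equation on $x>0$ with $\phi'(0+)=q\phi(0)$. In this case we can find the threshold of the soliton at rest exactly.

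**Theorem 3.** The soliton at rest leaves the delta-function wall if $q\ge q_c$ and stays if $0<q<q_c$, where

$$q_c=A\sqrt{\frac{5\sqrt5-11}2}\approx0.3003A.$$

The proof uses the known integrable structure of this boundary problem [6–9]. Up to normalization, the conserved quantity (23) below is its standard spectral function on the imaginary axis. We combine it with a count of windings, which needs no long-time asymptotics and covers $q=q_c$.

*Proof.* For $\operatorname{Re}s>0$, let $\psi=(\psi_1,\psi_2)$ be the Jost solution of

$$\psi_1'=\bar\phi\psi_2,\qquad \psi_2'=s\psi_2-\phi\psi_1,\qquad \psi\to(1,0)\quad(x\to\infty).$$

Equivalently,

$$\psi_1=1-\int_x^\infty\bar\phi\psi_2\,dy,\qquad \psi_2=\int_x^\infty e^{-s(y-x)}\phi\psi_1\,dy.$$

By Young's inequality these equations can be solved by iteration for large $x$. The solution is analytic in $s$ and depends smoothly on $\phi\in L^2$. Since $(|\psi|^2)'=2\operatorname{Re}s\,|\psi_2|^2$, we have $0<|\psi|\le1$. Young's inequality also gives $|\psi_1-1|\le A/s$ for real $s$.

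The time dependence is given by the second half of the Lax pair:

$$\partial_t\psi_1=\tfrac i2\{-\rho\psi_1+(s\bar\phi-\bar\phi')\psi_2\},\qquad \partial_t\psi_2=\tfrac i2\{(s^2+\rho)\psi_2-(s\phi+\phi')\psi_1\}.\tag{22}$$

Indeed, by (2), the difference of the two sides solves the $x$-equation. Its norm is nondecreasing in $x$ and tends to zero at infinity, so it vanishes.

From now on $x=0$, where $\phi'=q\phi$. For real $s$, (22) shows that

$$\Lambda(s)=(s+q)|\psi_1|^2-(s-q)|\psi_2|^2\tag{23}$$

is conserved. At $s=q$ it also gives

$$\psi_1(t;q)=\psi_1(0;q)\exp\left\{-\frac i2\int_0^t\rho(0,t')dt'\right\}.\tag{24}$$

For the initial soliton, the Jost solution is $(s+A\tanh Ax,\ A\operatorname{sech}Ax)/(s+A)$. Hence

$$\Lambda(s)=\frac{q(A^2+s^2)-s(A^2-s^2)}{(s+A)^2}.$$

On $s>0$, the maximum of $s(A^2-s^2)/(A^2+s^2)$ is attained at $s^2=(\sqrt5-2)A^2$ and equals $q_c$.

If $q<q_c$, then $\Lambda(s)<0$ for some $s>q$. By (23), $|\psi_2|$ has a positive lower bound for all times. Since $|\psi_2|\le\int_0^\infty e^{-sx}|\phi|dx$, the solution stays.

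Now let $q\ge q_c$, so that $\Lambda\ge0$. Then $\psi_1\ne0$ for $s>q$ by (23), and for $s=q$ by (24). We can therefore define $\arg\psi_1$ continuously for all $t$ and all $s\ge q$, with the value zero at $s=\infty$.

At a fixed time, consider

$$G(s)=\tfrac12\left\{\psi_1(s)+\overline{\psi_1(\bar s)}\right\}.$$

It is analytic, is bounded by one, and equals $\operatorname{Re}\psi_1$ for real $s$. If it had two zeros $s_1,s_2\ge q$, the Schwarz lemma would give, for large real $s$,

$$1-\frac As\le G(s)\le\frac{(s-s_1)(s-s_2)}{(s+s_1)(s+s_2)}\le1-\frac{4q}s+O(s^{-2}).$$

This is impossible, because $4q>A$. Thus $\operatorname{Re}\psi_1$ vanishes at most once on $[q,\infty)$, and $|\arg\psi_1(t;q)|<3\pi/2$. By (24),

$$\left|\int_0^t\rho(0,t')dt'\right|<3\pi\quad\text{for every }t.$$

Finally we repeat the proof of Lemma 2 with $b=0$. Its multiplier vanishes on $x\ge0$, so the delta function does not contribute. The term in $|f|^2$ gives (3). $\square$

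## 7. Summary

We have proved conditions under which a bright soliton must leave a potential wall. The energy criterion (1) is necessary for complete splitting of the soliton at rest, but it is not sufficient. The thresholds are as follows.

| Wall | Initial states | Threshold | Estimate (1) |
|---|---|---|---|
| Delta function | Soliton at rest | $q=A\sqrt{(5\sqrt5-11)/2}$ | $A/4$ |
| $Ad<\ell_*\approx1.49$ | All even states with $N\le2A$ | $U_0=A^2/(8\sinh^2\theta)$ | $A^2/\{8\tanh(Ad/2)\}$ |
| $Ad\to\infty$ | Soliton at rest | $U_0=\frac12A^2\{1+O(e^{-Ad/16})\}$ | $A^2/8$ |
| $Ad\to\infty$ | All states with $N\le2A$ | $U_0=\frac12A^2\{1+O(\frac{\log Ad}{Ad})\}$ | $A^2/8$ |

Three questions remain open. We have not found the exact threshold at intermediate widths. For narrow walls and data without symmetry, our sufficient condition and our counterexample differ by a factor of two in mass. Finally, our results decide whether mass remains at the wall; they do not decide where the transmission coefficient, as a function of the incident velocity, changes from discontinuous to continuous.
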